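\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unitvec}{\mathbf{e}}

\title{A Counterexample to the Deza--Manoussakis--Onn\\ Diameter Bound for Lattice Polytopes}
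\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinschmidt and Onn showed that the graph of a lattice polytope in $[0,k]^d$ has
diameter at most $kd$, and Deza, Manoussakis, and Onn conjectured that this can be
lowered to $\lfloor (k+1)d/2\rfloor$. We disprove this inequality: for all large $k$,
and all $d$ beyond a constant multiple of $k$, there are lattice polytopes in
$[0,k]^d$ of diameter at least $(\frac12+\frac1{300})kd$. We also prove that the
diameter never exceeds $(13k+2)d/15$, which improves the Kleinschmidt--Onn bound by
a constant factor. Thus, for large $k$ and high dimension, the coefficient of $kd$
is bounded away from both $\frac12$ and $1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{lattice $(d,k)$-polytope} is a polytope whose vertices belong to
$\{0,1,\dots,k\}^d$. For $k=1$ these are the $0/1$-polytopes, and for $k=2$ they are,
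up to scaling, the half-integral polytopes of combinatorial optimization. The
\emph{diameter} of a polytope is the largest distance between two vertices in its
graph. We study the largest diameter $\delta(d,k)$ of a lattice $(d,k)$-polytope.
Naddef~\cite{Naddef} proved $\delta(d,1)=d$, and Kleinschmidt and Onn~\cite{KO}
extended the upper bound to
\[
  \delta(d,k)\le kd .
\]
Deza, Manoussakis, and Onn~\cite{DMO} constructed lattice $(d,k)$-polytopes of
diameter $\lfloor (k+1)d/2\rfloor$ for all $k\le 2d-1$ and predicted that this value
is never exceeded:

\begin{conjecture}[{\cite[Conjecture~3.3]{DMO}}]
\label{conj:dmo}
For all $d$ and $k$ we have $\delta(d,k)\le\lfloor (k+1)d/2\rfloor$.
\end{conjecture}

In~\cite{DMO} the inequality is accompanied by the assertion that $\delta(d,k)$ is
attained by a zonotope. Lattice zonotopes satisfy the inequality, so the inequality is
the weaker of the two assertions, and it is the one we are concerned with. It is known
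to hold for $k\le2$ \cite{Naddef,DPM}, for $d=2$ \cite{BB,AZ}, and for several small
pairs such as $(d,k)=(4,3),(3,4),(3,5)$ \cite{DP,CD}.

\paragraph{Contribution.}
We show that Conjecture~\ref{conj:dmo} fails by a constant factor
(Theorem~\ref{thm:main}) and that the bound $kd$ is also off by a constant factor
(Theorem~\ref{thm:upper}). More precisely, for an absolute constant $C$,
\[
  \Bigl(\frac12+\frac1{300}\Bigr)kd\;\le\;\delta(d,k)\;\le\;\frac{(13k+2)d}{15},
\]
where the lower bound holds for $k\ge C$ and $d\ge Ck$, and the upper bound holds for
all $d$ and $k$. To our knowledge, the best previous bounds for fixed $k\ge3$ and large
$d$ were $\lfloor (k+1)d/2\rfloor$ and $(k-\frac23)d-O(k)$. Our upper bound is stronger
than the latter for every $k\ge7$ and large $d$.

The construction loosely resembles the counterexample of Kaibel and
Pokutta~\cite{KP} to Ziegler's cross-polytope conjecture. There, the count behind the
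extremal bound controls only column sums, and a coordinate swap keeps these sums while
destroying the expected structure. Here, the count behind $(k+1)d/2$ controls only
coordinate sums of edge vectors. We attach a swap $\unitvec_i-\unitvec_j$ to a unit
step $\unitvec_l$. This keeps its coordinate sum, but the step is no longer parallel to
an axis, and so it can be counted many times in a Minkowski sum. A parity argument
shows that in a random Minkowski sum no walk between two suitable vertices can avoid
such steps. The example is probabilistic, and we have not tried to make $C$ small.

\paragraph{Related work.}
Del Pia and Michini~\cite{DPM} sharpened the bound $kd$ to $kd-\lceil d/2\rceil$ for
$k\ge2$, and Deza and Pournin~\cite{DP} to $kd-\lceil 2d/3\rceil-(k-3)$ for $k\ge3$.
The lower bounds of~\cite{DMO}, and those of Deza, Pournin, and Sukegawa~\cite{DPS} in
fixed dimension, are Minkowski sums of pairwise non-parallel segments. We keep the
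principle of non-parallel summands. Shadow paths in integer directions were used on
lattice polytopes by Black~\cite{BlackShadows}, who recently showed that
\emph{monotone} diameters can be exponential already for $k=3$~\cite{BlackMonotone}.
Counting the crossings of a random segment with the normal fan is a standard tool in
the analysis of the simplex method; see Borgwardt~\cite{Borgwardt} and Dadush and
H\"ahnle~\cite{DH}.

\section{The conjecture and the even case}
\label{sec:preliminaries}

We write $\one=(1,\dots,1)$, $[d]=\{1,\dots,d\}$, and $\dist$ for the distance in the
graph of a polytope. We do not require polytopes to be full-dimensional. This does not
affect $\delta(d,k)$, since a polytope can be projected isomorphically onto a
full-dimensional one in a coordinate subspace and then multiplied by a cube. A
\emph{step} of $P$ is a difference $y=w'-w$ of adjacent vertices. It is \emph{even} or
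\emph{odd} according to the parity of $\one\cdot y$. If $c\in\R^d$ has a unique
maximizer on $P$, we denote that vertex by $x(c)$.

We will use \emph{shadow walks}. Let $c(t)$ be a polygonal path in $\R^d$ whose
endpoints have unique maximizers $u$ and $v$. Normal cones of edges have dimension
$d-1$, and normal cones of larger faces have smaller dimension. Hence almost every
translate of the path avoids the latter cones and crosses the former transversally,
away from its breakpoints. A small translation changes neither $u$, $v$ nor the
directions of the path, so we always assume this general position. The vertices
$x(c(t))$ then form a walk from $u$ to $v$. If the walk takes the step $y$ at time $t$,
while the path moves in direction $g$, then
\begin{equation}
\label{eq:shadow}
  c(t)\cdot y=0\qquad\text{and}\qquad g\cdot y>0 .
\end{equation}
In particular, $g\cdot y\ge1$ if $P$ is a lattice polytope and $g$ is integral.

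The next statement explains the value $(k+1)d/2$ and tells us what a counterexample
has to contain.

\begin{proposition}[Even case]
\label{prop:even}
Let $P$ be a lattice $(d,k)$-polytope all of whose odd steps are parallel to coordinate
axes. Then $P$ has diameter at most $\lfloor (k+1)d/2\rfloor$.
\end{proposition}

\begin{proof}
Let $u=x(c)$ and $v=x(c')$, where $c$ and $c'$ have no zero entries, and put
$T=\|c-c'\|_\infty$. Consider the two paths from $c$ to $c'$ given for $0\le t\le T$ by
\[
  c^+_j(t)=\min\{c_j+t,\;c'_j+T-t\},\qquad c^-_j(t)=\max\{c_j-t,\;c'_j-T+t\},
\]
and let $L^+$ and $L^-$ be the lengths of their shadow walks. All directions $g$ lie in
$\{\pm1\}^d$, so $g\cdot y\equiv\one\cdot y\pmod 2$. By~\eqref{eq:shadow}, every step
has $g\cdot y\ge1$, and $g\cdot y\ge2$ unless it is parallel to an axis.

Along the first walk, the numbers $g_jy_j$ add up to $2m_j-u_j-v_j\le 2k-u_j-v_j$, where
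$m_j$ is the $j$th coordinate of the current vertex when $c_j^+$ is largest. Along the
second walk they add up to at most $u_j+v_j$, for the same reason. A step parallel to
$\unitvec_j$ occurs only at a zero of $c_j^\pm$. The concave function $c_j^+$ and the
convex function $c^-_j$ have the same nonzero end values, so together they have at most
two zeros. Therefore $2(L^++L^-)\le 2kd+2d$, and the shorter walk has length at most
$(k+1)d/2$.
\end{proof}

The zonotopes of diameter $\lfloor (k+1)d/2\rfloor$ in~\cite{DMO} have generators
$\unitvec_i$ and $\unitvec_i\pm\unitvec_j$, so Proposition~\ref{prop:even} is sharp for
$k\le 2d-1$. The shortest steps that violate its hypothesis are of the form
$\pm\unitvec_i\pm\unitvec_j\pm\unitvec_l$, and these suffice for a counterexample.

\section{The counterexample}
\label{sec:counterexample}

\begin{theorem}[Main theorem]
\label{thm:main}
There is a constant $C$ such that
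\[
  \delta(d,k)\ge\Bigl(\frac12+\frac1{300}\Bigr)kd
  \qquad\text{whenever $k\ge C$ and $d\ge Ck$.}
\]
Consequently, Conjecture~\ref{conj:dmo} fails for every sufficiently large $k$.
\end{theorem}

The polytope will be a Minkowski sum of blocks of width $5$. Crossing a block with $m$
coordinates takes about $5m/2$ steps at least, plus half a step for each odd step that
is used. We first describe one block and then force many odd steps.

\paragraph{The block.}
Let $S$ be a finite set of coordinates.

\begin{definition}[Block]
\label{def:block}
For $|S|\ge3$, let $Q_S\subseteq[0,5]^S$ be the convex hull of the following points.
\begin{itemize}[leftmargin=*]
  \item \emph{Pair points}: two entries are both $2$ or both $3$, and all other entries
  lie in $\{0,5\}$.
  \item \emph{Triple points}: one entry lies in $\{2,3\}$ and two entries lie in
  $\{1,4\}$, these three entries are not all on the same side of $5/2$, and all other
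  entries lie in $\{0,5\}$.
\end{itemize}
For $|S|\le2$, let $Q_S=\{0\}$.
\end{definition}

Let $\mathcal A_S$ be the arrangement in $\R^S$ of all hyperplanes $c_i=0$,
$c_i\pm c_j=0$, and $c_i\pm c_j\pm c_l=0$ with distinct $i,j,l$. We call $c$
\emph{regular} if it lies on none of them.

Given a regular $c$ and $m=|S|\ge3$, number the coordinates so that the values
$s_i=|c_i|$ satisfy $0<s_1<\dots<s_m$, and let $\sigma_i$ be the sign of $c_i$. Let
$b\in\{0,5\}^S$ be the maximizer of $c$ on $[0,5]^S$. We describe a point
$x\in[0,5]^S$ by its \emph{deviation} $z\ge0$, defined by $x_i=b_i-\sigma_iz_i$.

\begin{lemma}[Vertices]
\label{lem:vertices}
If $|S|\ge3$, then every regular $c$ has a unique maximizer $x_S(c)$ on $Q_S$. Its
deviation is given by Table~\ref{tab:types}.
\end{lemma}

\begin{table}[htbp]
  \centering
  \begin{tabular}{cll}
    \toprule
    type & condition on $c$ & deviation of $x_S(c)$\\
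    \midrule
    A & $\sigma_1=\sigma_2$ & $(2,2,0,0,\dots,0)$\\
    B & $\sigma_1\ne\sigma_2$ and $s_1+s_2<s_3$ & $(3,2,0,0,\dots,0)$\\
    C & $\sigma_1\ne\sigma_2$ and $s_1+s_2>s_3$ & $(2,1,1,0,\dots,0)$\\
    \bottomrule
  \end{tabular}
  \caption{The three types of regular objective vectors. The type depends only on the
  three entries of smallest absolute value.}
  \label{tab:types}
\end{table}

\begin{proof}
We have to minimize the loss $c\cdot(b-x)=\sum_is_iz_i$. The deviation of a pair point
has two entries that are at least $2$. The deviation of a triple point has three
positive entries, one of them at least $2$. Hence a triple point has loss at least
$2s_1+s_2+s_3$, with equality only for $z=(2,1,1,0,\dots,0)$.

If $\sigma_1=\sigma_2$, then $z=(2,2,0,\dots,0)$ describes a pair point. Its loss
$2s_1+2s_2$ is smaller than that of every other pair point and of every triple point.

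Let $\sigma_1\ne\sigma_2$. Then $z=(2,1,1,0,\dots,0)$ describes a triple point. A pair
point whose pair is not $\{1,2\}$ has loss at least $2s_1+2s_3>2s_1+s_2+s_3$. For the
pair $\{1,2\}$ the possible values of $(z_1,z_2)$ are $(3,2)$ and $(2,3)$, so the unique
best such point has $z=(3,2,0,\dots,0)$. Comparing $3s_1+2s_2$ with $2s_1+s_2+s_3$
gives types B and C.
\end{proof}

\begin{lemma}[Steps]
\label{lem:steps}
Every step $y$ of $Q_S$ is a multiple of some $\unitvec_i-\unitvec_j$, or is of the form
$\pm(\unitvec_i+\unitvec_j)$ or $\pm\unitvec_l+(\unitvec_i-\unitvec_j)$, with distinct
$i,j,l$. In particular, $y$ has at least two nonzero entries and $|\one\cdot y|\le2$.
\end{lemma}

\begin{proof}
We may assume $|S|\ge3$. By Lemma~\ref{lem:vertices}, the normal cone of an edge
contains no regular vector. It therefore lies in a hyperplane $H$ of $\mathcal A_S$ and
has a relative interior point that lies on no other hyperplane of $\mathcal A_S$. The
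two regions of $\mathcal A_S$ at this point select the two endpoints of the edge, and
the step $y$ is normal to $H$. We go through the possibilities for $H$.

\emph{Case $c_i=0$.} Here $s_1$ is close to $0$ and $\sigma_1$ changes, so the two sides
have types A and B. In both types $x_1=x_2=3$ if $\sigma_2=1$, and $x_1=x_2=2$ if
$\sigma_2=-1$. The other entries agree as well. So both sides select the same vertex,
and this case does not occur.

\emph{Case $c_i=c_j$.} Then $y$ is a multiple of $\unitvec_i-\unitvec_j$.

\emph{Case $c_i=-c_j$.} Then $y$ is a multiple of $\unitvec_i+\unitvec_j$. The point $b$
is the same on both sides, and two coordinates of opposite signs exchange consecutive
ranks. It suffices to check that their deviations change by at most $1$. For ranks $1$
and $2$, both sides have type B or both have type C, and $z_1-z_2=1$ in either type. For
ranks $2$ and $3$, exactly one side has $\sigma_1=\sigma_2$, and $s_1+s_2>s_3$ holds on
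both. So the types are A and C, in which $(z_2,z_3)$ equals $(2,0)$ and $(1,1)$. For all
higher ranks, the deviations lie in $\{0,1\}$ on both sides.

\emph{Case $c_i\pm c_j\pm c_l=0$.} Signs and ranks are the same on both sides, so the
types must be B and C. Then
$y=\pm(\sigma_1\unitvec_1+\sigma_2\unitvec_2-\sigma_3\unitvec_3)$ with
$\sigma_1=-\sigma_2$.
\end{proof}

Suppose that a walk of length $L_S$ on $Q_S$ leads from $x_S(c^-)$ to $x_S(c^+)$, where
$c^-$ and $c^+$ are regular with all entries negative and all entries positive,
respectively. If $O_S$ of its steps are odd, then
\begin{equation}
\label{eq:block}
  2L_S\ge 5|S|-10+O_S .
\end{equation}
Indeed, for $|S|\ge3$ the coordinate sum grows from $4$ to $5|S|-4$, while by
Lemma~\ref{lem:steps} it grows by at most $2L_S-O_S$. For $|S|\le2$ the inequality is
trivial.

\paragraph{Adding blocks.}
For $S\subseteq[N]$ we regard $\R^S$ as a coordinate subspace of $\R^N$, and for
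$c\in\R^N$ we write $x_S(c)$ for the vertex selected by the restriction of $c$ to $S$.
Recall that a vertex of a Minkowski sum is, in a unique way, a sum of vertices of the
summands. We call these its \emph{components}.

\begin{lemma}
\label{lem:sum}
Let $P$ be a Minkowski sum of polytopes $P_i\subseteq\R^{S_i}$, where
$|S_i\cap S_j|\le1$ for $i\ne j$ and no step of any $P_i$ is parallel to an axis. Then
along each edge of $P$ exactly one component changes, and it moves along an edge of its
summand. In particular, no step of $P$ is parallel to an axis.
\end{lemma}

\begin{proof}
An edge of $P$ is the sum of faces of the $P_i$, each of which is a vertex or an edge
parallel to it. If the face of $P_i$ is an edge, then the support of the common
direction has at least two elements and is contained in $S_i$. This can happen for only
one $i$.
\end{proof}

\paragraph{Forcing odd steps.}
For a regular $c\in\R^N$ let $\pi_S(c)\in\{0,1\}$ be the parity of $\one\cdot x_S(c)$.
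If $\pi_S(c)\ne\pi_S(c')$, then every walk on $Q_S$ from $x_S(c)$ to $x_S(c')$ contains
an odd step. For $|S|\ge3$, Table~\ref{tab:types} gives
\begin{equation}
\label{eq:parity}
  \pi_S(c)\equiv\bigl|\{j\in S:c_j>0\}\bigr|+
  \begin{cases}1&\text{if $c$ has type B on $S$,}\\0&\text{otherwise}\end{cases}
  \pmod 2 .
\end{equation}
The first term depends on all of $S$, and the second on only three of its elements. For
a random $S$, the second term is therefore unable to cancel the first reliably.

\begin{lemma}[Parity of a random block]
\label{lem:parity}
Let $n$ be sufficiently large, and let $S$ contain each element of $[N]$ independently
with probability $1/n$. If the regular vectors $c,c'\in\R^N$ differ in sign in at least
$9n$ coordinates, then $\Pr[\pi_S(c)\ne\pi_S(c')]\ge0.34$.
\end{lemma}

\begin{proof}
Let $D$ be the set of coordinates in which the signs differ. We reveal $S$ by membership
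queries. First we query the indices in order of increasing $|c_j|$ until three members
of $S$ have been found. Then we scan the indices in order of increasing $|c'_j|$,
querying those that are still unknown, until this scan has met three members of $S$.

The answers are independent, and each is positive with probability $1/n$. As long as
the procedure has not finished, it has received at most five positive answers. Since
$N\ge9n$, it finishes within $8n$ queries with probability at least
$\Pr[\mathrm{Bin}(8n,1/n)\ge6]$. As $n\to\infty$, this tends to
$1-e^{-8}\sum_{i=0}^58^i/i!>0.808$, so it exceeds $0.8$ for large $n$.

Condition on any run that finishes within $8n$ queries. Then $|S|\ge3$, and the types of
$c$ and $c'$ on $S$ are determined. By~\eqref{eq:parity}, the event
$\pi_S(c)\ne\pi_S(c')$ prescribes the parity of $|S\cap D|$. At least $n$ elements of
$D$ have not been queried, and their memberships are still independent. So either parity
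has conditional probability at least
\[
  \frac{1-(1-2/n)^n}{2}\ge\frac{1-e^{-2}}2>0.43 .
\]
Finally, $0.8\cdot0.43>0.34$.
\end{proof}

The parities depend only on the regions of $\mathcal A_{[N]}$ that contain $c$ and $c'$,
and there are few regions. As in the uniform convergence argument of Vapnik and
Chervonenkis~\cite{VC}, one random family of blocks can therefore serve all pairs
$(c,c')$ at once.

\begin{proposition}
\label{prop:seed}
There are positive integers $N,K$ and a lattice $(N,K)$-polytope $P_0$ that has diameter
at least $(\frac12+\frac1{280})KN$ and no step parallel to an axis.
\end{proposition}

\begin{proof}
Fix $r=1000$, let $n\to\infty$, and put $N=9rn$ and $M=\lceil n^{3/2}\rceil$. Choose
$M$ independent random subsets of $[N]$ as in Lemma~\ref{lem:parity}. With probability
tending to $1$, they have the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
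  \item For all regular $c,c'$ that differ in sign in at least $9n$ coordinates, at
  least $M/3$ of the sets satisfy $\pi_S(c)\ne\pi_S(c')$.
  \item Every index lies in between $(1-n^{-1/8})M/n$ and $(1+n^{-1/8})M/n$ of the sets.
  \item Every set has at most $\log n$ elements.
  \item At most $n\log n$ pairs of sets share two or more elements.
\end{enumerate}
For (a), the arrangement $\mathcal A_{[N]}$ has at most $N^3$ hyperplanes and hence at
most $\sum_{i\le N}\binom{N^3}{i}=\exp(O(n\log n))$ regions. For a fixed pair of regions,
Lemma~\ref{lem:parity} and Hoeffding's inequality bound the failure probability by
$\exp(-\Omega(n^{3/2}))$, so a union bound applies. Properties (b) and (c) follow from
Chernoff bounds, since the two means are $M/n\ge\sqrt n$ and $9r$. Property (d) follows
from Markov's inequality, since the expected number of such pairs is at most
$M^2N^2n^{-4}=O(n)$.

Fix an outcome with these properties, delete one set from each pair in (d), and call the
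remaining family $\mathcal S$. The number and the total size of the deleted sets are
$o(M)$. So (b) gives $\sum_{S\in\mathcal S}|S|=(9r+o(1))M$, and (a) holds for
$\mathcal S$ with $(\frac13-o(1))M$ in place of $M/3$. Put
\[
  P_0=\sum_{S\in\mathcal S}Q_S,\qquad K=5\bigl\lfloor(1+n^{-1/8})M/n\bigr\rfloor .
\]
Then $P_0$ is a lattice $(N,K)$-polytope and $KN=(45r+o(1))M$. By
Lemma~\ref{lem:steps}, Lemma~\ref{lem:sum} applies to $P_0$.

Let $c^-$ and $c^+$ be regular with all entries negative and all entries positive,
respectively. Consider an arbitrary walk $w^0,\dots,w^L$ on $P_0$ from $x(c^-)$ to
$x(c^+)$. By Lemma~\ref{lem:sum} it induces a walk on every $Q_S$, say of length $L_S$
and with $O_S$ odd steps, and $L=\sum_SL_S$.

We next bound $\sum_SO_S$ from below. The normal cone of each $w^i$ is a convex union of
closed regions of $\mathcal A_{[N]}$, and consecutive cones share a facet. Hence there is
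a sequence of regions, from that of $c^-$ to that of $c^+$, which runs through these
cones in order and in which consecutive regions share a facet. Along this sequence the
number of positive coordinates goes from $0$ to $9rn$ and changes by at most one at a
time. For $a=0,\dots,r$, pick $c^a$ in the first region with exactly $9an$ positive
coordinates. Then $x(c^a)=w^{i_a}$ for some $i_0\le i_1\le\dots\le i_r$, and $c^{a-1}$
and $c^a$ differ in sign in at least $9n$ coordinates. By (a), at least
$(\frac13-o(1))M$ blocks take an odd step between positions $i_{a-1}$ and $i_a$. Thus
$\sum_SO_S\ge(\frac r3-o(1))M$.

Summing~\eqref{eq:block} over $\mathcal S$ yields $2L\ge(45r-10+\frac r3-o(1))M$, where
the error term does not depend on the walk. Therefore
\[
  \frac{L}{KN}\ge\frac12+\frac1{270}-\frac1{9r}-o(1).
\]
Since $\frac1{270}-\frac1{9000}>\frac1{280}$, any sufficiently large $n$ will do.
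\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$, $K$, and $P_0$ from Proposition~\ref{prop:seed}, and let $u=x(c)$ and
$v=x(c')$ realize the diameter of $P_0$. Let $k\ge K$ and $d\ge N^2k$, and put
$t=\lfloor k/K\rfloor$ and $q=\lfloor d/N\rfloor\ge Nt$. In the coordinate set
$[N]\times\Z_q$, which has at most $d$ elements, consider the $tq$ sets
\[
  T_{\alpha,\beta}=\{(i,\alpha i+\beta):i\in[N]\},\qquad
  \alpha\in\{0,\dots,t-1\},\quad\beta\in\Z_q .
\]
Every coordinate lies in exactly $t$ of them. Two of them share at most one coordinate,
because $0<|(\alpha-\alpha')(i-i')|<q$ whenever $\alpha\ne\alpha'$ and $i\ne i'$.

Place a copy of $P_0$ on each $T_{\alpha,\beta}$, identified with $[N]$ through the first
index, and let $P$ be the Minkowski sum of these copies. It is a lattice
$(d,k)$-polytope. The objective with entry $c_i$ in all coordinates $(i,\cdot)$ selects
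a vertex of $P$ all of whose components are copies of $u$. In the same way, $c'$ gives a
vertex all of whose components are copies of $v$. By Lemma~\ref{lem:sum}, these two
vertices have distance at least
\[
  tq\Bigl(\frac12+\frac1{280}\Bigr)KN\ge\Bigl(\frac12+\frac1{280}\Bigr)(k-K)(d-N).
\]
For large $k$ this is at least $(\frac12+\frac1{300})kd$, which in turn exceeds
$(k+1)d/2$ once $k>150$.
\end{proof}

\begin{remark}[The role of the swap]
\label{rem:swap}
Inequality~\eqref{eq:block} would be equally valid if the odd steps of a block were plain
unit vectors $\pm\unitvec_l$. However, all blocks containing $l$ would then take their
unit steps on the same hyperplane $c_l=0$, and the Minkowski sum would count them as a
single edge. The swap in $\pm\unitvec_l+(\unitvec_i-\unitvec_j)$ has no effect
on~\eqref{eq:block}, but it ties the step to one block.
\end{remark}

\section{A constant-factor improvement of the upper bound}
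\label{sec:upper}

Theorem~\ref{thm:main} gains from steps of coordinate sum $1$. We now show that such
steps cannot push the diameter close to $kd$. Throughout this section, $P$ is a lattice
$(d,k)$-polytope.

\paragraph{Walking towards a corner.}
We first bound graph distances by $\ell_1$-distances to corners of the cube. This refines
the usual estimate for a walk in a single integer direction~\cite{DPM,BlackShadows}.

\begin{lemma}
\label{lem:corner}
If $w=x(c)$ and $w'=x(c')$, then
\begin{equation}
\label{eq:change}
  \dist(w,w')\le\sum_{j:\,c'_j>c_j}(k-w_j)+\sum_{j:\,c'_j<c_j}w_j .
\end{equation}
If moreover $c'$ has no zero entries, then
\begin{equation}
\label{eq:corner}
  \dist(w,w')\le\sum_{j:\,c'_j>0}(k-w_j)+\sum_{j:\,c'_j<0}w_j .
\end{equation}
\end{lemma}

\begin{proof}
After reflections $x_j\mapsto k-x_j$ we may assume $c'\ge c$. Increase all entries with
$c_j<c_j'$ simultaneously at unit speed, and stop each one when it reaches $c'_j$. The
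successive directions of this path are the indicator vectors of sets
$J_1\supset\dots\supset J_p$, where $J_1=\{j:c'_j>c_j\}$. Put $J_{p+1}=\emptyset$ and
$\Phi_i(x)=\sum_{j\in J_i}(k-x_j)$, and let $w=w^0,\dots,w^p=w'$ be the vertices of the
shadow walk at the breakpoints. By~\eqref{eq:shadow}, the $i$th piece contributes at most
\[
  \Phi_i(w^{i-1})-\Phi_i(w^i)\le\Phi_i(w^{i-1})-\Phi_{i+1}(w^i)
\]
steps. The right-hand sides add up to $\Phi_1(w)$, which proves~\eqref{eq:change}.
Replacing $c'$ by a large positive multiple gives~\eqref{eq:corner}.
\end{proof}

\paragraph{A random sweep.}
Next we pass from the negative to the positive orthant along a random segment in
direction $\one$. A step of coordinate sum $1$ that is not a unit vector has squared norm
at least $3$, and this limits how often it can occur.

\begin{lemma}
\label{lem:sweep}
Let $\xi$ be uniform in $[0,1]^d$, and let $w=x(\xi-\one)$ and $w'=x(\xi)$. Then
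\[
  5\,\E\dist(w,w')\le(k+2)d+2\,\E[\one\cdot(w'-w)] .
\]
\end{lemma}

\begin{proof}
For an edge $f$ of $P$, let $C_f$ be its normal cone, and let $y^f$ be its step, oriented
so that $m_f=\one\cdot y^f\ge0$. For $-1\le t\le0$ put $B_t=[t,t+1]^d$ and
\[
  A_f(t)=\frac{\vol_{d-1}(C_f\cap B_t)}{\|y^f\|_2}.
\]
Fix $j$ and $t$. Along almost every line parallel to $\unitvec_j$, the coordinate $x_j$
of the shadow walk is increasing by~\eqref{eq:shadow}. So the numbers $|y^f_j|$ of the
cones $C_f$ met by the line add up to at most $k$. The projection of $C_f\cap B_t$ along
$\unitvec_j$ has volume $|y_j^f|A_f(t)$, and the projection of $B_t$ has volume $1$.
Integrating over these lines gives $\sum_f(y^f_j)^2A_f(t)\le k$, and summing over $j$
gives
\begin{equation}
\label{eq:budget}
  \sum_f\|y^f\|_2^2\,A_f(t)\le kd .
\end{equation}

Let $p_f$ be the probability that the shadow walk of the segment $\xi+t\one$,
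$-1\le t\le0$, uses the edge $f$. If $m_f=0$, then $p_f=0$. If $m_f>0$, then the map
$(c,t)\mapsto c-t\one$ is injective on $C_f\times[-1,0]$ and has Jacobian
$m_f/\|y^f\|_2$. Its value lies in $[0,1]^d$ exactly when $c\in B_t$. Hence
$p_f=m_f\int_{-1}^0A_f(t)\,dt$. With all sums from now on taken over the edges with
$m_f\ge1$, we obtain
\begin{equation}
\label{eq:two}
  \sum_fp_f\frac{\|y^f\|_2^2}{m_f}\le kd,
  \qquad
  \sum_fp_fm_f=\E[\one\cdot(w'-w)],
\end{equation}
where the inequality is the integral of~\eqref{eq:budget}.

Consider the weight $\|y^f\|_2^2/m_f+2m_f$ of an edge. If $m_f\ge2$, it is at least $5$,
because $y^f$ is integral and so $\|y^f\|_2^2\ge m_f$. If $m_f=1$, then $\|y^f\|_2^2$ is
odd. In that case the weight is again at least $5$, unless $y^f$ is a unit vector and the
weight is $3$. The segment crosses each hyperplane $c_j=0$ once, so the walk contains at
most $d$ unit steps. Thus five times its length is at most its total weight plus $2d$.
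Taking expectations and using~\eqref{eq:two} proves the lemma.
\end{proof}

\begin{lemma}[Opposite orthants]
\label{lem:opposite}
If $u=x(c)$ and $v=x(c')$, where all entries of $c$ are negative and all entries of $c'$
are positive, then $\dist(u,v)\le(9k+2)d/11$.
\end{lemma}

\begin{proof}
Put $\Delta=\dist(u,v)$. Applying~\eqref{eq:corner} in both directions gives
$\one\cdot u\le kd-\Delta$ and $kd-\one\cdot v\le kd-\Delta$. Let $w,w'$ be as in
Lemma~\ref{lem:sweep}. Both $u$ and $w$ maximize negative vectors, and both $v$ and $w'$
maximize positive vectors. So~\eqref{eq:corner} also gives
\[
  \dist(u,w)\le\min\{\one\cdot u,\;\one\cdot w\},\qquad
  \dist(w',v)\le\min\{kd-\one\cdot v,\;kd-\one\cdot w'\}.
\]
We bound each minimum by the average with weights $\frac35$ and $\frac25$:
\[
  5\dist(u,w)+5\dist(w',v)\le6(kd-\Delta)+2kd-2\,\one\cdot(w'-w).
\]
Now take expectations and add the inequality of Lemma~\ref{lem:sweep}. The triangle
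inequality yields $5\Delta\le6(kd-\Delta)+(3k+2)d$, as required.
\end{proof}

\paragraph{Arbitrary pairs of vertices.}
It remains to deal with the coordinates in which the two objectives have the same sign.

\begin{theorem}[Upper bound]
\label{thm:upper}
For all positive integers $d$ and $k$ we have $\delta(d,k)\le(13k+2)d/15$.
\end{theorem}

\begin{proof}
Let $u=x(c)$ and $v=x(c')$ be vertices of $P$, and put $\Delta=\dist(u,v)$. We may assume
that $c$ and $c'$ have no zero entries and that each takes distinct values on distinct
vertices. After reflections, all entries of $c'$ are positive. Put
\[
  I=\{j:c_j>0\},\qquad J=[d]\setminus I,\qquad a=\sum_{j\in I}(u_j+v_j).
\]
Applying~\eqref{eq:corner} in both directions gives $\Delta\le kd-\sum_{j\in I}u_j$ and
$\Delta\le kd-\sum_{j\in I}v_j$. Hence $a\le2(kd-\Delta)$.

Choose a generic vector $\gamma$ with support $I$. We take its nonzero entries negative
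if $a\le k|I|$, and positive otherwise. The coordinates in $I$ are constant on the face
$F$ of $P$ that maximizes $\gamma$. For large $\mu$, the vertices $u'=x(c+\mu\gamma)$ and
$v'=x(c'+\mu\gamma)$ are the maximizers of $c$ and $c'$ on $F$. By~\eqref{eq:change},
\[
  \dist(u,u')+\dist(v,v')\le\min\{a,\;2k|I|-a\}\le\min\{a,\;k|I|\}\le\frac{2a+9k|I|}{11}.
\]
Deleting the coordinates in $I$ turns $F$ into a lattice $(|J|,k)$-polytope on which $u'$
maximizes a negative vector and $v'$ a positive one. So Lemma~\ref{lem:opposite} gives
$\dist(u',v')\le(9k+2)|J|/11$. (If $J$ is empty, then $u'=v'$.) Altogether,
\[
  11\Delta\le2a+(9k+2)d\le4(kd-\Delta)+(9k+2)d,
\]
that is, $15\Delta\le(13k+2)d$.
\end{proof}

For $k=1$, Theorem~\ref{thm:upper} is Naddef's bound $\delta(d,1)\le d$, which is
attained by the cube.

\section{Concluding questions}
\label{sec:questions}

Diameters add under Cartesian products, so $\lambda_k=\lim_{d\to\infty}\delta(d,k)/(kd)$
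exists for every $k$. Conjecture~\ref{conj:dmo} would have given
$\lambda_k=\frac12+\frac1{2k}$. Theorems~\ref{thm:main} and~\ref{thm:upper} show instead
that $0.503<\lambda_k<0.867$ for all large $k$. We leave the following problems open.

\begin{enumerate}[leftmargin=*]
  \item Does $\lambda_k$ converge as $k\to\infty$, and to which value?
  \item What is the smallest $k$ for which Conjecture~\ref{conj:dmo} fails? In
  particular, is $\delta(d,3)=2d$ for all $d$?
  \item Can the random family of blocks in Proposition~\ref{prop:seed} be replaced by an
  explicit one of moderate size?
\end{enumerate}

\end{document}
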